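\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[An elementary proof of compactness for minimal hypersurfaces]
{An elementary proof of compactness for minimal hypersurfaces with bounded volume and $p$-th Jacobi eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrozio, Carlotto and Sharp proved that, in a closed manifold of dimension between three and seven, closed embedded minimal hypersurfaces with bounded volume and with $p$-th Jacobi eigenvalue bounded from below subconverge to a smooth limit, graphically outside at most $p-1$ points. We give a short proof that does without the Schoen--Simon theory, Allard's theorems, tangent cones and the classification of stable cones. Two direct applications of the stability inequality take their place.
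\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a closed Riemannian manifold $(N^{n+1},g)$ and the set $\mathfrak{M}^n(N)$ of its closed, connected, smoothly embedded minimal hypersurfaces. Which bounds prevent a sequence in $\mathfrak{M}^n(N)$ from degenerating? For $n=2$ and positive ambient Ricci curvature, Choi and Schoen \cite{CS85} showed that it is enough to fix the topological type. In higher dimensions Sharp obtained the same conclusion from bounds on volume and Morse index.

\begin{theorem}[\cite{Sha17}]
If $2\leq n\leq 6$ and $Ric_N>0$, then the elements of $\mathfrak{M}^n(N)$ with volume at most $\Lambda$ and index at most $I$ form a compact set in the smooth topology.
\end{theorem}

Write $\lambda_p(M)$ for the $p$-th eigenvalue of the Jacobi operator of $M$. The index bound says that $\lambda_{I+1}(M)\geq 0$. Ambrozio, Carlotto and Sharp considered, in an arbitrary closed manifold, the more general classes
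\[
\mathcal{M}_p(\Lambda,\mu)=\{M\in\mathfrak{M}^n(N):\ \Hn(M)\leq\Lambda,\ \lambda_p(M)\geq-\mu\}
\]
and proved the following theorem, which is the subject of this note.

\begin{theorem}[\cite{ACS16}]\label{thm:main}
Let $2\leq n\leq 6$, $p\geq1$, $0<\Lambda<\infty$ and $0\leq\mu<\infty$. Every sequence in $\mathcal{M}_p(\Lambda,\mu)$ has a subsequence $\{M_k\}$ which converges as varifolds to some $M\in\mathcal{M}_p(\Lambda,\mu)$, counted with an integer multiplicity $m\geq1$. Moreover:
\begin{enumerate}
\item if $p=1$, the convergence is smooth and graphical everywhere;
\item if $p\geq2$, it is smooth and graphical, with $m$ leaves, outside a set $\Y\subset M$ of at most $p-1$ points, and $\Y=\emptyset$ if $m=1$.
\end{enumerate}
\end{theorem}

The proof in \cite{ACS16} rests on several deep results. Curvature estimates come from the Bernstein theorem of Schoen and Simon \cite{SS81}, since the integral estimates of Schoen, Simon and Yau \cite{SSY75} only reach $n=5$. The limit is produced as an integral varifold, and is studied at the points of $\Y$ by means of tangent cones, Simons' classification of stable cones \cite{Sim68} and Allard's regularity theorem \cite{All72}. Allard's theorem is used again when $m=1$. Dey's extension to higher dimensions \cite{Dey19} relies on the same theory. Bellettini \cite{Bel25} has since found a shorter route to the results of \cite{SS81}; his proof of the Bernstein theorem consists of a De Giorgi iteration followed by tangent cone analysis and dimension reduction. Recently Hong, Li and Wang \cite{HLW26} proved the Bernstein theorem for $n=6$ with no volume hypothesis, by a much longer argument with computer-verified steps.

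We use none of these results. Our inputs are Simons' identity, the monotonicity formula and textbook elliptic theory. The first step is a direct proof of the following statement, which contains both the Bernstein theorem and the theorem on cones needed in \cite{ACS16}.

\begin{theorem}\label{thm:flat}
Let $2\leq n\leq6$ and let $\Sigma$ be a stable minimal hypersurface, properly embedded in $\R^{n+1}\setminus\{0\}$, with $\Hn(\Sigma\cap B_R(0))\leq KR^n$ for some $K$ and all $R>0$. Then the second fundamental form $A$ of $\Sigma$ vanishes.
\end{theorem}

The statement is a known consequence of \cite{SS81}. What seems to be new is that it follows, also for $n=6$, from a few integrations by parts. We apply stability to $|A|\,|x|^{2-n/2}$, which is the function Simons used on cones, and two divergence identities make up for the fact that $\Sigma$ need not be a cone. The closest computation we know is in \cite[Section 3]{HLW26}, where the corresponding identities are combined with the estimates of \cite{SSY75}, with a Green function in place of $|x|$.

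The second step removes the singularities at $\Y$. By Theorem \ref{thm:flat}, the tangent planes of the limit are nearly horizontal along some small sphere around such a point. A single test function shows that they are nearly horizontal inside the sphere too, whatever the number of sheets. That function is a truncation of the tilt function of \cite{SS81}. The idea of testing stability with truncations of the tilt, and of reading off ordered graphs from the resulting bound, is taken from \cite{Bel25}; in our situation a barrier replaces the iteration used there.

The rest follows familiar lines. We count the points of $\Y$ and pass the eigenvalue bound to the limit as in \cite{Sha17,ACS16}, and we treat the case $m=1$ by White's blow-up argument \cite{Whi05}.

\section{Preliminaries}\label{sec:prelim}

From now on $2\leq n\leq 6$. A \textsl{hypersurface} of a manifold $U^{n+1}$ is smooth, properly embedded and without boundary; it may be disconnected or empty. If $U$ is simply connected, for instance a punctured ball, then every hypersurface is two-sided, by intersection theory mod $2$. Given a unit normal $\nu$ we put $AX=\overline\nabla_X\nu$. On a minimal hypersurface $\tr A=0$, so that
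\begin{equation}\label{eq:trace}
|AX|^2\leq\tfrac{n-1}{n}|A|^2|X|^2 .
\end{equation}

In a sequence $\{\Sigma_k\}$ of minimal hypersurfaces we allow the ambient metrics to vary: they are defined on open sets exhausting $U$ and converge locally smoothly to the metric of $U$. We say that $\Sigma_k\to\Sigma$ \textsl{smoothly} (and graphically) in $U$ if each point outside $\Sigma$ has a neighbourhood that eventually misses $\Sigma_k$, and each point of $\Sigma$ has a neighbourhood in which $\Sigma_k$ eventually consists of $m\geq 1$ graphs over $\Sigma$ tending to zero in $C^\infty$. The number of leaves $m$ is locally constant on $\Sigma$.

We use three standard facts; see \cite{CM11,GT01,Sim83}.
\begin{enumerate}[(A)]
\item \textsl{Monotonicity.} There are $c,r_0>0$, depending on $(N,g)$, such that the quantity $e^{cr}r^{-n}\Hn(M\cap B_r(x))$ is non-decreasing in $r\in(0,r_0)$ for all $M\in\mathfrak{M}^n(N)$ and $x\in N$. If $x\in M$, its limit as $r\to0$ is the volume $\omega_n$ of the unit $n$-ball. By the equality case of the Euclidean formula, a minimal hypersurface $\Sigma$ of $\R^{n+1}$ with $0\in\Sigma$ and $\Hn(\Sigma\cap B_R(0))\leq\omega_nR^n$ for all $R$ is a hyperplane.
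\item \textsl{Arzel\`a--Ascoli.} A sequence of minimal hypersurfaces with locally uniform bounds on volume and on $|A|$ has a subsequence converging smoothly to a minimal hypersurface.
\item \textsl{Minimal graphs.} In a smooth metric, Lipschitz weak solutions of the minimal surface equation are smooth. Two solutions $f_1\leq f_2$ on a connected domain that agree at one point coincide.
\end{enumerate}
By (A) there is $K=K(N,g,\Lambda)$ such that every $\Sigma\in\mathcal{M}_p(\Lambda,\mu)$ satisfies
\begin{equation}\label{eq:area}
\Hn(\Sigma\cap B_r(x))\leq Kr^n\quad\text{for all $x$ and all $r>0$.}
\end{equation}
This bound is inherited by dilations and by smooth limits, including limits taken outside a finite set.

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. If $r$ is the distance from a finite set $\Y$, then $\eta_T=\chi(T^{-1}\log r)$ vanishes near $\Y$ and tends to $1$ off $\Y$ as $T\to\infty$. Its gradient is at most $C/(Tr)$ and is supported in $O(T)$ dyadic annuli inside $\{r\leq1\}$. Since $n\geq2$, \eqref{eq:area} gives
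\begin{equation}\label{eq:cap}
\int_\Sigma|\nabla\eta_T|^2\leq C/T .
\end{equation}

For a minimal hypersurface $\Sigma$, compact or not, set
\begin{gather*}
Q(v)=\int_\Sigma|\nabla^\perp v|^2-\big(|A|^2+Ric(\nu,\nu)\big)|v|^2,\\
\lambda_p(\Sigma)=\inf_{\dim V=p}\ \max_{v\in V\setminus\{0\}}\frac{Q(v)}{\int_\Sigma|v|^2},
\end{gather*}
where $V$ ranges over spaces of compactly supported smooth (equivalently, Lipschitz) sections of the normal bundle, and $\lambda_p(\emptyset)=+\infty$. For closed $\Sigma$, one-sided or two-sided, these are the Jacobi eigenvalues of \cite{ACS16}. \textsl{Stable} means $\lambda_1(\Sigma)\geq0$.

\begin{lemma}\label{lem:spec}
The following hold for minimal hypersurfaces.
\begin{enumerate}[\upshape(i)]
\item If $\Omega_1,\dots,\Omega_p$ are disjoint open sets, then $\lambda_p(\Sigma)\leq\max_i\lambda_1(\Sigma\cap\Omega_i)$.
\item If $\Sigma_k\to\Sigma$ smoothly, then $\limsup_k\lambda_p(\Sigma_k)\leq\lambda_p(\Sigma)$.
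\item If $M$ is closed and $\Y$ is finite, then $\lambda_p(M\setminus\Y)=\lambda_p(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sections with disjoint supports are orthogonal for $Q$ and in $L^2$.

(ii) Given a test space $V$ on $\Sigma$, extend $m^{-1/2}v$ to a compactly supported vector field on $U$, linearly in $v\in V$, and let $v_k$ be its normal part along $\Sigma_k$. Then $Q(v_k)\to Q(v)$ and $\int_{\Sigma_k}|v_k|^2\to\int_\Sigma|v|^2$ uniformly on the unit sphere of $V$. In particular the $v_k$ form a $p$-dimensional space for large $k$.

(iii) By \eqref{eq:cap}, $\eta_Tv\to v$ in $W^{1,2}$ for every smooth section $v$ on $M$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We first prove Theorem \ref{thm:flat}. From it we deduce a lemma on curvature concentration, which is all that the case $p=1$ requires, and then a removable singularity lemma for $p\geq2$. We begin with the refined Kato inequality of \cite{SSY75}, keeping track of the direction of differentiation.

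\begin{lemma}\label{lem:kato}
On a minimal hypersurface in Euclidean space let $D=|\nabla A|^2-|\nabla|A||^2$. Then almost everywhere, for all tangent vectors $X$,
\begin{equation}\label{eq:kato}
|A|^2\langle\nabla|A|,X\rangle^2\leq\tfrac12D\,\big(|A|^2|X|^2+n|AX|^2\big),
\qquad
|\nabla|A||^2\leq\tfrac n2D .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla|A|=0$ almost everywhere on $\{A=0\}$, we may work at a point where $A\neq0$. Choose an orthonormal basis in which $A$ is diagonal, with eigenvalues $\kappa_i$. The tensor $a_{ijl}=\nabla_iA_{jl}$ is symmetric and trace-free, and
\[
|A|\nabla_i|A|=\sum_j\kappa_ja_{ijj}=\sum_{j\neq i}(\kappa_j-\kappa_i)a_{ijj}.
\]
The first expression gives $|\nabla|A||^2\leq\sum_{i,j}a_{ijj}^2$. Each $a_{ijj}^2$ with $i\neq j$ occurs three times in $|\nabla A|^2$, so $D\geq2\sum_{i\neq j}a_{ijj}^2$. The second expression and the Cauchy--Schwarz inequality now give
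\[
|A|^2\langle\nabla|A|,X\rangle^2\leq\tfrac12D\sum_{i,j}X_i^2(\kappa_j-\kappa_i)^2=\tfrac12D\sum_iX_i^2\big(|A|^2+n\kappa_i^2\big).
\]
This is the first inequality, and the second follows from it by \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Since $\Sigma$ is two-sided, stability says that $\int|A|^2f^2\leq\int|\nabla f|^2$ for compactly supported Lipschitz functions $f$ on $\Sigma$. Put
\[
r=|x|,\qquad\theta=\nabla r,\qquad s=\langle x,\nu\rangle/r,\qquad\text{so that}\quad|\theta|^2+s^2=1 .
\]
Stability with a cut-off function supported in $\{R/2<r<4R\}$ gives $\int_{\{R\leq r\leq2R\}}|A|^2\leq CR^{n-2}$ for all $R>0$. Let $\zeta=\chi(-T^{-1}|\log r|)$, which has compact support in $\Sigma$ and tends to $1$ as $T\to\infty$. Summing over $O(T)$ dyadic annuli, we get
\begin{equation}\label{eq:error}
\int\big(r^{2-n}+r^{4-n}|A|^2\big)|\nabla\zeta|^2\leq C/T .
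\end{equation}
If $n=2$, the choice $f=\zeta$ finishes the proof.

Let $3\leq n\leq6$ and suppose $A\not\equiv0$. Then $I=\int\zeta^2r^{2-n}|A|^2$ stays bounded away from zero as $T\to\infty$. Write $[h]=I^{-1}\int\zeta^2r^{2-n}h$ and
\[
E=\big[|A|^2|\theta|^2\big],\quad G=\big[|A|^2s^2\big],\quad F=\big[|A\theta|^2\big],\quad J=-\big[r|A|\langle\nabla|A|,\theta\rangle\big].
\]
Note that $E+G=1$. Below, $o(1)$ refers to $T\to\infty$.

\smallskip
\textsl{Step 1: stability.} Let $\phi=\zeta r^{2-n/2}$ and $a=(n-4)^2/4\leq1$. By \eqref{eq:error}, $I^{-1}\int|A|^2|\nabla\phi|^2=aE+o(1)$. Take $f=|A|\phi$ and integrate the mixed term by parts. Simons' identity $\frac12\Delta|A|^2=|\nabla A|^2-|A|^4$ yields
\[
0\leq\int|\nabla(|A|\phi)|^2-|A|^4\phi^2=\int|A|^2|\nabla\phi|^2-D\phi^2 .
\]
Stability for the same $f$, together with \eqref{eq:kato}, also gives
\[
\int|A|^4\phi^2\leq\int2|\nabla|A||^2\phi^2+2|A|^2|\nabla\phi|^2\leq\int nD\phi^2+2|A|^2|\nabla\phi|^2 .
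\]
Therefore
\begin{equation}\label{eq:stab}
[r^2D]\leq aE+o(1),\qquad\big[r^2|A|^4\big]\leq(n+2)aE+o(1).
\end{equation}

\smallskip
\textsl{Step 2: two divergence identities.} The tangential part $Z=r\theta$ of the position vector satisfies $\nabla Z=\mathrm{Id}-rsA$, and the Codazzi equations give $\dv(A^2)=|A|\nabla|A|$. Hence
\begin{align*}
r^{n-2}\dv\big(r^{2-n}|A|^2Z\big)&=2r|A|\langle\nabla|A|,\theta\rangle+n|A|^2-(n-2)|A|^2|\theta|^2,\\
r^{n-2}\dv\big(r^{2-n}A^2Z\big)&=r|A|\langle\nabla|A|,\theta\rangle+|A|^2-rs\tr A^3-(n-2)|A\theta|^2 .
\end{align*}
Apply $[\,\cdot\,]$. After an integration by parts each left-hand side is at most $2I^{-1}\int\zeta|\nabla\zeta|r^{3-n}|A|^2$ in absolute value, which is $o(1)$ by Cauchy--Schwarz and \eqref{eq:error}. The first identity becomes
\begin{equation}\label{eq:J}
2J=2E+nG+o(1),
\end{equation}
so that $1-J\leq o(1)$. The second becomes $(n-2)F=1-J-[rs\tr A^3]+o(1)$. Since $|\tr A^3|\leq|A|^3$, Cauchy--Schwarz and \eqref{eq:stab} give
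\begin{equation}\label{eq:F}
(n-2)F\leq\sqrt{G\,[r^2|A|^4]}+o(1)\leq\sqrt{(n+2)aEG}+o(1).
\end{equation}

\smallskip
\textsl{Step 3: conclusion.} By \eqref{eq:kato} with $X=\theta$ and the arithmetic--geometric mean inequality,
\[
2r|A|\,\big|\langle\nabla|A|,\theta\rangle\big|\leq r^2D+\tfrac12\big(|A|^2|\theta|^2+n|A\theta|^2\big).
\]
By \eqref{eq:stab} and $a\leq1$, it follows that $2J\leq\frac32E+\frac n2F+o(1)$. Inserting \eqref{eq:J} and \eqref{eq:F}, and using $n\geq3$, we obtain
\[
\tfrac12E+3G\leq\sqrt{b\,EG}+o(1),\qquad b=\frac{n^2(n+2)(n-4)^2}{16(n-2)^2}.
\]
For $n=3,4,5,6$ we have $b=\frac{45}{16},\,0,\,\frac{175}{144},\,\frac92$ respectively. In each case
\[
\sqrt{b\,EG}\leq\tfrac{\sqrt3}{2}\sqrt{6EG}\leq\tfrac{\sqrt3}{2}\big(\tfrac12E+3G\big).
\]
Thus $\frac12E+3G\to0$, which contradicts $E+G=1$.
\end{proof}

Let $\{\Sigma_k\}$ be a sequence of minimal hypersurfaces satisfying \eqref{eq:area} with a common constant. We call $y\in U$ a \textsl{concentration point} if there are $x_k\in\Sigma_k$ with $x_k\to y$ and $|A_k(x_k)|\to\infty$. It is then a concentration point of every subsequence as well.

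\begin{lemma}\label{lem:blow}
Let $y$ be a concentration point of $\{\Sigma_k\}$.
\begin{enumerate}[\upshape(i)]
\item There are $z_k\to y$ and $\sigma_k\to\infty$ such that the dilations of $\Sigma_k$ by $\sigma_k$, in normal coordinates at $z_k$, subconverge smoothly to a non-flat minimal hypersurface $\hat\Sigma$ of $\R^{n+1}$ containing the origin.
\item $\lambda_1(\Sigma_k\cap\Omega)\to-\infty$ for every open neighbourhood $\Omega$ of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_k=|A_k(x_k)|^{-1/2}$ and let $z_k$ maximize $(\rho_k-d(\cdot,x_k))|A_k|$ on $\Sigma_k\cap\overline B_{\rho_k}(x_k)$. Set $\sigma_k=|A_k(z_k)|$ and $d_k=\rho_k-d(z_k,x_k)$. Then $\sigma_kd_k\geq\rho_k^{-1}\to\infty$, and $|A_k|\leq2\sigma_k$ in $B_{d_k/2}(z_k)$. Now (B) gives a limit $\hat\Sigma$ which satisfies \eqref{eq:area} and has $|A(0)|=1$. This proves (i).

By Theorem \ref{thm:flat}, $\lambda_1(\hat\Sigma)<0$. By Lemma \ref{lem:spec}(ii), $\limsup\sigma_k^{-2}\lambda_1(\Sigma_k\cap\Omega)<0$ along the subsequence in (i). The same argument applies to any subsequence of $\{\Sigma_k\}$, and (ii) follows.
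\end{proof}

\begin{lemma}\label{lem:remove}
Let $\Y\subset N$ be finite and let $\Sigma$ be a minimal hypersurface of $N\setminus\Y$ which satisfies \eqref{eq:area} for all $x\in N$ and has $\lambda_p(\Sigma)\geq-\mu$. Then the closure of $\Sigma$ is a smooth, embedded minimal hypersurface of $N$.
\end{lemma}

\begin{proof}
\textsl{Step 1: a good scale.} Fix $y\in\Y$. There is a small $\rho>0$ with $\lambda_1(\Sigma\cap B_\rho(y))\geq-\mu$. Otherwise, since test sections vanish near $y$, we could choose one after the other $p$ disjoint annuli around $y$ in which $\lambda_1<-\mu$, against Lemma \ref{lem:spec}(i).

Dilate $\Sigma\cap B_\rho(y)$ by the factor $k$ in normal coordinates at $y$. We obtain hypersurfaces $\Sigma_k$ of $B_{k\rho}\setminus\{0\}$ with $\lambda_1(\Sigma_k)\geq-\mu k^{-2}$, minimal for metrics $g_k$ which converge to the Euclidean one locally smoothly on all of $\R^{n+1}$. By Lemma \ref{lem:blow}(ii), no subsequence has a concentration point in $\R^{n+1}\setminus\{0\}$. So by (B) a subsequence converges smoothly there. The limit $\Sigma_\infty$ is stable by Lemma \ref{lem:spec}(ii), hence flat by Theorem \ref{thm:flat}. Its components are hyperplanes (with the origin removed), and they are parallel because they are disjoint. After a rotation they are level sets of $x_{n+1}$.

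\smallskip
\textsl{Step 2: the tilt is small in $B_1$.} Let $e$ be the $g_k$-unit vector field in the direction $\partial_{n+1}$, and $e^\top$ its part tangent to the two-sided hypersurface $\Sigma_k$. On $\Sigma_k\cap\overline B_1$ define
\[
u=g_k(\nu,e),\qquad t=|e^\top|=\sqrt{1-u^2},\qquad w=t-\frac{2-|x|^2}{4n}.
\]
By Step 1, $w<0$ on $\Sigma_k\cap\partial B_1$ for large $k$. We claim that $w\leq0$ on $\Sigma_k\cap B_1$ for large $k$.

In this step $o(1)$ denotes quantities that tend to zero uniformly as $k\to\infty$. In $B_1$, the curvature of $g_k$ and the first two covariant derivatives of $e$ are $o(1)$. Minimality and the Codazzi equations therefore give
\[
\nabla u=Ae^\top+o(1),\qquad\Delta u=-|A|^2u+o(1)(1+|A|),\qquad\Delta|x|^2=2n+o(1).
\]
On $\{w\geq0\}$ we have $\frac1{4n}\leq t\leq1$, so $t$ is smooth near this set. Differentiating $t^2+u^2=1$ and using \eqref{eq:trace}, we find there
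\begin{align*}
t\,(\Delta t+|A|^2t)&=-u\Delta u-t^{-2}|\nabla u|^2+|A|^2t^2\\
&=|A|^2-t^{-2}|Ae^\top|^2+o(1)(1+|A|)\ \geq\ \tfrac1n|A|^2-o(1)(1+|A|).
\end{align*}
So, for $L=\Delta+|A|^2+Ric(\nu,\nu)$ and $k$ large,
\[
Lw\geq\Big(\frac1n-\frac1{2n}\Big)|A|^2+\frac12-o(1)(1+|A|)\geq\frac14\qquad\text{on }\{w\geq0\}.
\]
Extend $w_+=\max\{w,0\}$ by zero outside $B_1$, and let $\eta_T$ be the cut-off function of \eqref{eq:cap} around the origin. Then $\eta_Tw_+$ is Lipschitz with compact support in $\Sigma_k$, and an integration by parts gives
\[
-\mu k^{-2}\int\eta_T^2w_+^2\leq Q(\eta_Tw_+\nu)=\int w_+^2|\nabla\eta_T|^2-\int\eta_T^2w_+Lw .
\]
As $w_+\leq1$, we deduce $(\frac14-\mu k^{-2})\int\eta_T^2w_+\leq C/T$. Letting $T\to\infty$ proves the claim. In particular $t\leq\frac1{2n}$ on $\Sigma_k\cap B_1$.

\smallskip
\textsl{Step 3: graphs.} Let $B'\subset\R^n$ be the open ball of radius $\frac12$ about $0$. Choose $h\in(0,\frac12)$ so that $\Sigma_\infty$ misses $\{x_{n+1}=\pm h\}$. Fix $k$ so large that Step 2 applies and $\Sigma_k$ misses $\overline{B'}\times\{\pm h\}$. The vertical projection
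\[
\Sigma_k\cap\big((B'\setminus\{0\})\times(-h,h)\big)\longrightarrow B'\setminus\{0\}
\]
is then a proper local diffeomorphism, hence a finite covering (possibly empty). Since $\Sigma_k$ is embedded, the sheets are ordered by height. They are thus the graphs of smooth functions $f_1<\dots<f_l$ on $B'\setminus\{0\}$, whose gradients are bounded by Step 2.

Each $f_i$ extends to a Lipschitz function on $B'$. The extension is a weak solution of the minimal surface equation, because cutting off a test function in a ball of radius $\varepsilon$ about $0$ produces an error $O(\varepsilon^{n-1})$. By (C) the $f_i$ are smooth on $B'$, and $f_1(0)<\dots<f_l(0)$. The vertical axis is nowhere dense in $\Sigma_k$, so the closure of $\Sigma_k$ in $B'\times(-h,h)$ is the union of these disjoint smooth minimal graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:blow}(ii) and \ref{lem:spec}(i), no sequence in $\mathcal{M}_p(\Lambda,\mu)$ has $p$ distinct concentration points. Start with the given sequence and $\Y=\emptyset$. As long as the curvatures are not locally uniformly bounded in $N\setminus\Y$, pass to a subsequence that has a concentration point outside $\Y$, and add that point to $\Y$. The process stops with $|\Y|\leq p-1$; in particular $\Y=\emptyset$ if $p=1$. By (B), a further subsequence $\{M_k\}$ converges smoothly in $N\setminus\Y$ to a minimal hypersurface $\Sigma$. This limit satisfies \eqref{eq:area}, and $\lambda_p(\Sigma)\geq-\mu$ by Lemma \ref{lem:spec}(ii). By Lemma \ref{lem:remove} its closure $M$ is a closed, embedded minimal hypersurface, and $\lambda_p(M)\geq-\mu$ by Lemma \ref{lem:spec}(iii).

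By \eqref{eq:area}, small balls around $\Y$ contain a uniformly small volume of $M_k$. Hence $M_k$ converges as varifolds to $M$, weighted by the number of leaves $m$. By the lower volume bound in (A), every accumulation point of a sequence $x_k\in M_k$ lies in $M$, so $M_k\to M$ in the Hausdorff distance. It follows that $M$ is non-empty and connected and contains $\Y$. As $n\geq2$, the set $M\setminus\Y$ is connected too, so $m$ is constant and $m\Hn(M)=\lim\Hn(M_k)\leq\Lambda$. Thus $M\in\mathcal{M}_p(\Lambda,\mu)$.

Finally, suppose that $m=1$ and $y\in\Y$, and take $z_k,\sigma_k,\hat\Sigma$ and the subsequence from Lemma \ref{lem:blow}(i). For $R>0$ and $0<r<r_0$, (A) gives
\[
\frac{\Hn(\hat\Sigma\cap B_R(0))}{R^n}\leq\liminf_{k\to\infty}\frac{\Hn(M_k\cap B_{R/\sigma_k}(z_k))}{(R/\sigma_k)^n}\leq e^{cr}\,\frac{\Hn(M\cap\overline B_r(y))}{r^n}.
\]
The right-hand side tends to $\omega_n$ as $r\to0$, because $M$ is smooth at $y$. By (A), $\hat\Sigma$ is a hyperplane, whereas it is not flat. So $\Y=\emptyset$ when $m=1$.
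\end{proof}

\begin{remark}
The assumption $n\leq6$ enters only through the numbers $a$ and $b$ in the proof of Theorem \ref{thm:flat}. For $n=7$ one has $a=\frac94$, and Simons' cone shows that Theorem \ref{thm:flat} fails.
\end{remark}

\begin{remark}
In the proof of Theorem \ref{thm:flat}, embeddedness serves only to provide a unit normal. The same computation applies to proper two-sided immersions, with volume counted with multiplicity, and so it also gives a short proof of \cite[Theorem 1]{Bel25}.
\end{remark}

\end{document}
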